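\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\pa{\partial}
\newcommand\supp{\operatorname{supp}}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\CIc{\mathcal{C}^\infty_c}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\newcommand\hM{\widehat M}
\newcommand\hN{\widehat N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\setcounter{tocdepth}{1}

\title[The Dirichlet problem and cylindrical ends]{The Dirichlet problem
on manifolds with cylindrical ends by folding onto a compact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Mitrea and Nistor that the
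non-homogeneous Dirichlet problem for $\Delta+V$ on a manifold with
boundary and cylindrical ends is well posed in $H^s$ for every real
$s>1/2$. A periodic partition of unity folds the ends onto a single compact
manifold. The solution operator of that manifold yields a parametrix which
satisfies the boundary condition exactly, and whose error is removed by the
Riesz representation theorem. The same argument covers all orders, above
and below the energy space. It needs no pseudodifferential operators and no
theory of manifolds with boundary and bounded geometry. We also determine
exactly when the theorem holds if the cross-section has components without
boundary.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a compact manifold with smooth boundary, the Dirichlet problem for the
Laplace operator is well posed in every Sobolev space that admits boundary
values. On a non-compact manifold, solvability depends on the geometry at
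infinity, and all estimates must be uniform there. Two approaches to these
difficulties are available for manifolds with cylindrical ends.

The first is the method of layer potentials. Mitrea and Nistor \cite{MN}
used it to prove well-posedness in $H^s$ for all $s>1/2$. They construct a
spectrally invariant algebra of pseudodifferential operators, establish jump
relations, invert an indicial family by Rellich estimates that are uniform
in a parameter, and compute an index. Kohr, Nistor, and Wendland have
developed this approach further and applied it to the Stokes system
\cite{KNW1, KNW2}. See \cite{Krainer} for general elliptic boundary
conditions.

The second is the energy method. Ammann, Gro{\ss}e, and Nistor \cite{AGN}
carried it out on the much larger class of manifolds with boundary, bounded
geometry, and finite width; see also \cite{AGN2, GN}. Theirs is the simplest
earlier proof that we know, and the closest to ours. It combines a
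Poincar\'e inequality with the trace theorem of \cite{GS} and with boundary
regularity estimates that are uniform over a covering by Fermi charts. This
gives the integer orders $s\ge1$, and hence the real orders $s\ge 1$ by
interpolation. The orders $1/2<s<1$ lie below the energy space and call for
a further argument.

To state the theorem, let $N$ be a manifold with boundary and cylindrical
ends. Outside a compact set, $N$ is a Riemannian product
$X\times[0,\infty)$ with $X$ compact. Let $\Delta=d^*d$, and let $V\ge0$ be
a smooth function on $N$ that is \emph{asymptotically translation
invariant}. By this we mean that, for some $V_\infty\in\CI(X)$, the function
$V(y,t)-V_\infty(y)$ and each of its derivatives tend to zero as
$t\to\infty$, uniformly in $y\in X$. This includes the potentials of
\cite{MN}. Call a connected component of a manifold \emph{closed} if it is
compact and has no boundary, and consider the following condition.
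\begin{itemize}
\item[(H)] $V$ does not vanish identically on any closed component of $N$,
and $V_\infty$ does not vanish identically on any closed component of $X$.
\end{itemize}

\begin{theorem}\label{thm.main}
Let $N$ and $V$ be as above, and let $s>1/2$. The map
\[
  H^s(N)\ni u\mapsto\big((\Delta+V)u,\ u|_{\pa N}\big)\in
  H^{s-2}(N)\oplus H^{s-1/2}(\pa N)
\]
is continuous. It is bijective if, and only if, {\rm(H)} holds.
\end{theorem}

Condition (H) is vacuous when $N$ and $X$ have no closed components, and
$V=0$ is then allowed. The condition is not written in
\cite[Theorems 0.2 and 5.7]{MN}, but it has to be understood there, as the
example $N=S^1\times[0,\infty)$, $V=0$ shows. (A condition of the same kind
appears in \cite{KNW2}.) Thus Theorem~\ref{thm.main} contains the theorem of
Mitrea and Nistor in every case in which its conclusion is true.

The idea of the proof is the following. Any variational solution of the
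Dirichlet problem begins by lifting the boundary datum to the interior. We
choose a lifting that also solves the equation, up to an error one
derivative smoother than the right-hand side. To construct it, we cut the
data into pieces of bounded length, translate all the pieces into one
compact manifold $\hN$, solve there, and translate back. The error belongs
to $H^{s-1}(N)\subset H^{-1}(N)$, so the Riesz theorem removes it, even when
$s<1$. The same operator gives regularity, and hence uniqueness.

In this way, the trace theorem on $N$, the lifting of boundary data, higher
regularity, and the orders below the energy space all follow from one pair
of commutator identities, Equation~\eqref{eq.comm}. No constant has to be
tracked over a family of boundary value problems, since only one auxiliary
problem is solved. The only outside facts that we use about manifolds with
boundary are textbook results on compact ones.

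The individual ingredients are old. Patching in a parametrix from a double
is familiar from Atiyah, Patodi, and Singer \cite{APS}, and summing
estimates over translates along an end from Lockhart and McOwen \cite{LM}.
Partitions of unity by squares, and the retractions they define, are used
systematically by Amann \cite{Amann}. Lemma~\ref{lem.fold} is a version of
the localization of Sobolev norms in \cite{GS, KNW1}. The variational step
is the classical one, as in \cite{AGN}. Our contribution is to combine these
ingredients so that the steps listed above merge into one. We do not reprove
the results of \cite{MN} on layer potentials or on the pseudodifferential
nature of the Dirichlet-to-Neumann map.

The paper has three sections. Section~\ref{sec.fold} defines the Sobolev
spaces, recalls the compact case, and introduces the folding map.
Section~\ref{sec.par} constructs the parametrix. Section~\ref{sec.dir}
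contains the energy estimate and the proof of Theorem~\ref{thm.main}.

\section{Sobolev spaces on manifolds with cylindrical ends}\label{sec.fold}

In this section we fix the setting, which is that of \cite{MN}, and relate
the Sobolev spaces of $N$ to those of a compact manifold.

\subsection{Manifolds with boundary and cylindrical ends}
Let
\[
  M=M_1\cup\big(\pa M_1\times[0,\infty)\big),
\]
where $M_1$ is compact and the end carries a product metric. We write $t$
for the coordinate along the end and set $t=0$ on $M_1$. A \emph{manifold
with boundary and cylindrical ends} is the closure $N$ of a smooth domain
$N^\circ$ in such a manifold $M$, whose intersection with the end is
$X\times[0,\infty)$ for a compact smooth domain $X\subset\pa M_1$. If $N$ is
given intrinsically, one obtains $M$ by doubling $N$, using a collar that is
a product on the end, and extending the metric. Any choice of $M$ will do.

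Let $Z$ be a complete Riemannian manifold without boundary, such as $M$ or
$\pa N$. For $s\ge0$, the space $H^s(Z)$ is the domain of
$(1+\Delta)^{s/2}$, with norm $\|(1+\Delta)^{s/2}u\|_{L^2}$, and $H^{-s}(Z)$
is its dual. These spaces form an interpolation scale, by the spectral
theorem, and $\CIc(Z)$ is dense in each of them \cite{Chernoff}. If
$Y\subset Z$ is the closure of a smooth domain, then $H^s(Y)$ is the space
of restrictions of elements of $H^s(Z)$ to $Y^\circ$, with the quotient
norm. For $s>1/2$, the trace $\gamma u=u|_{\pa Y}$ is defined locally. We put
\[
  H^s_D(Y):=\{u\in H^s(Y):\gamma u=0\},\qquad
  \cH^s(Y):=H^{s-2}(Y)\oplus H^{s-1/2}(\pa Y).
\]

\subsection{The compact case}
For compact $Y$ we use the following standard facts. The first three are in
\cite[Theorems 3.30, 3.33, 3.37, 3.40, and B.8]{McLean}, and they pass from
Euclidean domains to $Y$ by a finite partition of unity. The fourth is
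\cite[Chapter 5, Theorem 1.3]{Taylor}.
\begin{enumerate}[(a)]
\item For $s>1/2$, the map $\gamma:H^s(Y)\to H^{s-1/2}(\pa Y)$ is continuous
and onto.
\item For $1/2<s<3/2$, the space $\CIc(Y^\circ)$ is dense in $H^s_D(Y)$, and
the dual of $H^s_D(Y)$ is $H^{-s}(Y)$.
\item The spaces $H^s(Y)$, $s\in\RR$, form an interpolation scale.
\item If $k\ge0$ is an integer, $u\in H^1_D(Y)$, and
$(1+\Delta)u\in H^{k-1}(Y)$, then $u\in H^{k+1}(Y)$.
\end{enumerate}
The next result is classical, and so is its proof by interpolation and
transposition \cite{LionsMagenes}. We include the argument for completeness.

\begin{proposition}\label{prop.compact}
If $Y$ is compact and $s>1/2$, then the map
$(1+\Delta,\gamma):H^s(Y)\to\cH^s(Y)$ is an isomorphism.
\end{proposition}

\begin{proof}
By (a), it suffices to show that $1+\Delta:H^s_D(Y)\to H^{s-2}(Y)$ is
bijective. For $s=1$ this is the Riesz theorem. By (d) and the closed graph
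theorem, the inverse is continuous from $H^{k-1}(Y)$ to $H^{k+1}(Y)$ for all
integers $k\ge0$. Hence (c) settles the case $s\ge1$. If $1/2<s<1$, then, by
(b), our map is the transpose of the corresponding map for
$2-s\in(1,3/2)$.
\end{proof}

\subsection{Folding the ends}
Fix $T>2$. Let $\hM$ be the double of $\{t\le T\}\subset M$ along $\{t=T\}$,
and let $\hN\subset\hM$ be the double of $N\cap\{t\le T\}$ along
$X\times\{T\}$. Since the end is a product, $\hM$ is a compact Riemannian
manifold without boundary and $\hN$ is a compact domain with smooth
boundary.

The sets $U_j:=\{|t-j|<1\}$, $j\ge0$, cover $M$, and no point lies in more
than two of them. We regard $U_0$ and $U_1$ as subsets of the first half of
$\hM$, and we identify $U_j$, $j\ge2$, with $U_1$ by translation. These
identifications are isometries under which $N$ corresponds to $\hN$. We use
them, without further mention, to move distributions and differential
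operators supported in $U_j$ from one manifold to the other.

Choose $0\le\phi\in\CIc(-1,1)$ with $\sum_{j\in\ZZ}\phi(t-j)^2=1$, and a real
function $\psi\in\CIc(-1,1)$ equal to $1$ near $\supp\phi$. Both equal $1$
near $0$. Hence $\phi_j:=\phi(t-j)$ and $\psi_j:=\psi(t-j)$ belong to
$\CIc(U_j)$, and $\sum_{j\ge0}\phi_j^2=1$ on $M$.

\begin{definition}
A \emph{uniform family of order $m$} is a sequence $D=(D_j)_{j\ge0}$ of
differential operators of order at most $m$ on $N$ such that $D_j$ vanishes
outside $\supp\phi_j$ and its coefficients, regarded on $\hN$, are bounded
in $\CI$ independently of $j$. For a distribution $u$ on $N^\circ$ and a
sequence $v=(v_j)$ of distributions on $\hN^\circ$, we set
\[
  Du:=(D_ju)_{j\ge0},\qquad D^*v:=\sum_{j\ge0}D_j^*v_j .
\]
Here $D_j^*$ is the formal adjoint, $D_ju$ is regarded on $\hN$, and the
locally finite sum is formed on $N$.
\end{definition}

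We write $\ell^2E$ for the space of square summable sequences in a Hilbert
space $E$.

\begin{lemma}\label{lem.fold}
If $D$ is a uniform family of order $m$ and $s\in\RR$, then
\[
  D:H^s(N)\to\ell^2H^{s-m}(\hN)\quad\text{and}\quad
  D^*:\ell^2H^s(\hN)\to H^{s-m}(N)
\]
are continuous. The same is true for the pair $(\pa N,\pa\hN)$.
\end{lemma}

\begin{proof}
Consider first $\Psi u:=(\psi_ju)$ and $\Psi^*v:=\sum\psi_jv_j$ for the pair
$(M,\hM)$. Let $P=(1+\Delta)^k$, with $k\ge0$ an integer. For $u\in\CIc(M)$
and finite sequences $v_j\in\CI(\hM)$, the interior elliptic estimate and
the overlap property of the sets $U_j$ give
\begin{gather*}
  \sum_j\|P(\psi_ju)\|_{L^2}^2
  \le C\sum_j\big(\|Pu\|^2_{L^2(U_j)}+\|u\|^2_{L^2(U_j)}\big)
  \le 4C\|Pu\|^2_{L^2},\\
  \Big\|P\sum_j\psi_jv_j\Big\|^2_{L^2}\le2\sum_j\|P(\psi_jv_j)\|_{L^2}^2
  \le C\sum_j\|Pv_j\|_{L^2}^2 .
\end{gather*}
The constant does not depend on $j$, because every pair $(U_j,\psi_j)$ is
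isometric to $(U_0,\psi_0)$ or to $(U_1,\psi_1)$. Thus
$\Psi:H^s(M)\to\ell^2H^s(\hM)$ and $\Psi^*:\ell^2H^s(\hM)\to H^s(M)$ are
continuous for $s=2k$. They are then continuous for $s\ge0$ by
interpolation, and for $s<0$ because each is the adjoint of the other. Being
local, they induce continuous maps between the spaces of restrictions to
$N^\circ$ and $\hN^\circ$.

Now $D_j=D_j\psi_j$ and $D_j^*=\psi_jD_j^*$, and the operators $D_j$ and
$D_j^*$ are bounded from $H^s(\hN)$ to $H^{s-m}(\hN)$ uniformly in $j$. This
proves the first assertion. The same proof, with $(\pa N,\pa\hN)$ in place
of $(M,\hM)$ and without the restriction step, proves the second.
\end{proof}

The \emph{folding map} is the uniform family $J:=(\phi_j)$ of order zero.
Letting it act on both components of $\cH^s$, we obtain continuous maps
\begin{equation}\label{eq.J}
  J:H^s(N)\to\ell^2H^s(\hN),\qquad J:\cH^s(N)\to\ell^2\cH^s(\hN),
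\end{equation}
and continuous maps $J^*$ in the opposite directions. In both cases
$J^*J=\sum\phi_j^2=I$.

\section{A parametrix for the Dirichlet problem}\label{sec.par}

We now compare the problem on $N$ with the problem on $\hN$. Condition (H)
is not used in this section. Write
\[
  L:=\Delta+V,\qquad \cA:=(L,\gamma)\ \text{ on } N,\qquad
  \cB:=(1+\Delta,\gamma)\ \text{ on } \hN,
\]
and let $\cB$ act on sequences term by term. By
Proposition~\ref{prop.compact}, $\cB$ is an isomorphism
$\ell^2H^s(\hN)\to\ell^2\cH^s(\hN)$ for every $s>1/2$. Since it is injective
for each such $s$, its inverses for different values of $s$ agree.

\begin{proposition}\label{prop.par}
Let $s>1/2$. The operators $\cA:H^s(N)\to\cH^s(N)$ and
$Q:=J^*\cB^{-1}J:\cH^s(N)\to H^s(N)$ are continuous, and
\begin{equation}\label{eq.par}
  Q\cA u=u-Ru,\qquad \cA QF=F-(R'F,0),
\end{equation}
where $R:H^s(N)\to H^{s+1}(N)$ and $R':\cH^s(N)\to H^{s-1}(N)$ are
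continuous and are given by formulas independent of $s$.
\end{proposition}

\begin{proof}
The operators
\[
  D_j:=(1+\Delta)\phi_j-\phi_jL=[\Delta,\phi_j]+(1-V)\phi_j
\]
form a uniform family of order one, because all derivatives of $V$ are
bounded. Their formal adjoints are $D_j^*=\phi_j(1+\Delta)-L\phi_j$. Since
the trace commutes with multiplication by $\phi_j$, we obtain
\begin{equation}\label{eq.comm}
  J\cA=\cB J-(D,0),\qquad \cA J^*=J^*\cB-(D^*,0).
\end{equation}
Applying $J^*$ to the first identity gives $\cA=J^*\big(\cB J-(D,0)\big)$,
so $\cA$ is continuous by Lemma~\ref{lem.fold}. The continuity of $Q$
follows from \eqref{eq.J}. Finally, compose the first identity with
$J^*\cB^{-1}$ on the left and the second with $\cB^{-1}J$ on the right. This
gives \eqref{eq.par} with
\[
  Ru=J^*\cB^{-1}(Du,0),\qquad R'F=D^*\cB^{-1}JF .
\]
These operators have the stated continuity by Lemma~\ref{lem.fold}, since
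$D$ has order one.
\end{proof}

\begin{corollary}\label{cor.reg}
Let $r,s>1/2$. If $u\in H^r(N)$ and $\cA u\in\cH^s(N)$, then $u\in H^s(N)$.
\end{corollary}

\begin{proof}
We have $u=Q\cA u+Ru\in H^{\min\{s,\,r+1\}}(N)$. Iterate.
\end{proof}

\section{The Dirichlet problem}\label{sec.dir}

It remains to solve the problem in the energy space. This is the only place
where (H) is needed.

\subsection{The energy space}
We use the following elementary observation. Let $Y$ be a compact Riemannian
manifold, with possibly empty boundary, and let $W\ge0$ be a continuous
function that does not vanish identically on any closed component of $Y$.
Then there is $\lambda>0$ such that
\begin{equation}\label{eq.gap}
  \int_Y\big(|dv|^2+W|v|^2\big)\ge\lambda\int_Y|v|^2,\qquad v\in H^1_D(Y).
\end{equation}
Indeed, by the compactness of $H^1(Y)\subset L^2(Y)$, the left side attains
its infimum on $\{\|v\|_{L^2}=1\}$. If the infimum were zero, the minimizer
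would be locally constant and would satisfy $Wv=0$ and $\gamma v=0$. It
would then vanish on every component.

\begin{lemma}\label{lem.gap}
Assume {\rm(H)}. There is $c>0$ such that
\[
  q(u):=\int_N\big(|du|^2+V|u|^2\big)\ge c\int_N|u|^2,\qquad
  u\in\CIc(N^\circ).
\]
\end{lemma}

\begin{proof}
Let $2\lambda$ be a constant in \eqref{eq.gap} for $(X,V_\infty)$. Take $T$
so large that $|V-V_\infty|\le\lambda$ for $t\ge T$. Then \eqref{eq.gap}
holds for $(X,V(\cdot,t))$ with constant $\lambda$ whenever $t\ge T$.
Integration in $t$ gives the desired inequality for the integrals over
$N\cap\{t\ge T\}$.

In particular, $V(\cdot,T)$ does not vanish identically on any closed
component of $X$. Each closed component of $\hN$ either is a copy of a
closed component of $N$ or contains a closed component of $X\times\{T\}$.
Hence \eqref{eq.gap} applies to $\hN$ and the even extension of $V$. The
even extension of $u|_{\{t\le T\}}$ is Lipschitz and vanishes near $\pa\hN$,
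so we obtain the inequality for the integrals over $N\cap\{t\le T\}$. Add
the two inequalities.
\end{proof}

\begin{proposition}\label{prop.energy}
Assume {\rm(H)}. Then $L:H^1_D(N)\to H^{-1}(N)$ is bijective.
\end{proposition}

\begin{proof}
The space $H^1_D(N)$ is closed in $H^1(N)$, by Proposition~\ref{prop.par},
and $\CIc(N^\circ)$ is dense in it. To see the density, let
$u\in H^1_D(N)$. By (b), $Ju\in\ell^2H^1_D(\hN)$ is a limit of finite
sequences in $\CIc(\hN^\circ)$. The map $J^*$ sends these to elements of
$\CIc(N^\circ)$ that converge to $J^*Ju=u$.

For $u\in\CIc(N^\circ)$, the extension by zero is the extension of least
norm in $H^1(M)$, so
$\|u\|^2_{H^1(N)}=\|u\|_{H^1(M)}^2=\int_N(|du|^2+|u|^2)$. It follows that
every $h\in H^{-1}(N)$ defines a continuous functional on $H^1_D(N)$. It
also follows, by Lemma~\ref{lem.gap} and the boundedness of $V$, that
$q^{1/2}$ is an equivalent Hilbert norm on $H^1_D(N)$. The Riesz theorem now
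gives a unique $w\in H^1_D(N)$ such that
\[
  \int_N\big(\langle dw,d\varphi\rangle+Vw\bar\varphi\big)
  =h(\bar\varphi),\qquad\varphi\in\CIc(N^\circ),
\]
that is, such that $Lw=h$.
\end{proof}

\subsection{Well-posedness}
We can now prove the main assertion of Theorem~\ref{thm.main}.

\begin{theorem}\label{thm.wp}
If {\rm(H)} holds, then $\cA:H^s(N)\to\cH^s(N)$ is a continuous bijection
for every $s>1/2$.
\end{theorem}

\begin{proof}
Continuity is part of Proposition~\ref{prop.par}. If $u\in H^s(N)$ and
$\cA u=0$, then $u\in H^1_D(N)$ by Corollary~\ref{cor.reg}, and so $u=0$ by
Proposition~\ref{prop.energy}.

Let $F\in\cH^s(N)$. Since $R'F\in H^{s-1}(N)\subset H^{-1}(N)$,
Proposition~\ref{prop.energy} provides $w\in H^1_D(N)$ with $Lw=R'F$. By
\eqref{eq.par}, the function $u:=QF+w\in H^{\min\{s,1\}}(N)$ satisfies
$\cA u=F$. By Corollary~\ref{cor.reg}, it belongs to $H^s(N)$.
\end{proof}

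\subsection{Necessity of the condition on $V$}
The following result completes the proof of Theorem~\ref{thm.main}.

\begin{proposition}
If {\rm(H)} fails, then $\cA:H^s(N)\to\cH^s(N)$ is not bijective for any
$s>1/2$.
\end{proposition}

\begin{proof}
If $V=0$ on a closed component of $N$, then the characteristic function of
that component lies in the kernel of $\cA$. Suppose instead that
$V_\infty=0$ on a closed component $X'$ of $X$. Fix $0\ne\chi\in\CIc(1,2)$,
and let $u_n:=n^{-1/2}\chi(t/n)$ on $X'\times[0,\infty)$ and $u_n:=0$
elsewhere. Then $u_n\in\CIc(N^\circ)$, and
$\|u_n\|_{H^s(N)}\ge\|u_n\|_{L^2}=\|u_1\|_{L^2}>0$. On the other hand,
$Lu_n=-\pa_t^2u_n+Vu_n$ tends to zero in $H^{2k}(M)$ for every $k\ge 0$,
because $V$ and its derivatives tend to zero along $X'\times[0,\infty)$.
Thus $\cA u_n\to0$ in $\cH^s(N)$. By the open mapping theorem, $\cA$ is not
bijective.
\end{proof}

\end{document}
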